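\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\len}{\operatorname{length}}

\title{Surfaces with $K^2=4\chi+2$ and maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
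We classify the minimal surfaces of general type and maximal Albanese
dimension with $K^2=4\chi+2$ and $\chi\geq 2$, with no assumption on the
irregularity or on the degree of the Albanese map. They are double covers of
abelian surfaces, except for two families of triple covers with $\chi=2$. We
determine all the connected and irreducible components of their moduli
spaces. This extends to every $\chi$ the results of Penegini and Polizzi on
surfaces with $p_g=q=2$, $K^2=6$ and Albanese map of degree $2$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A minimal surface of maximal Albanese dimension satisfies the Severi
inequality $K^2\geq 4\chi$, see \cite{Pa}. If the surface is of general type,
equality holds exactly when its canonical model is a double cover of an
abelian surface, branched over an ample curve with simple singularities, see
\cite{BPS1} and \cite{LZ}. A quadruple point on the branch curve moves the
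invariants to the line
\[
K^2=4\chi+2 .
\]

The first point of this line is well understood. Penegini and Polizzi
\cite{PP} classified the surfaces with $p_g=q=2$, $K^2=6$ and Albanese map of
degree $2$. They found three connected components of the moduli space, all
irreducible and generically smooth, of dimension $4$, $4$, $3$. The other
surfaces with $p_g=q=2$ and $K^2=6$ were classified by Du, Jiang and Zhang
\cite{DJZ}. For $q\geq 3$ there are only the symmetric squares of curves of
genus $3$, see \cite{HP} and \cite{Pi}.

For the rest of the line some restrictions are known. Du, Ling and L\"u
\cite[Theorem 1.1]{DLL} recently proved an inequality which forces $q=2$. If
$\chi\geq 5$ then $K^2<\frac92\chi$, so the Albanese map is composed with an
involution, see \cite{LZ} and \cite{BPS2}; this range was studied further by
Conti \cite{Co}. As far as we know, neither the list of the surfaces nor their
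moduli spaces had been determined. In this paper we determine both, for every
$\chi\geq 2$.

Two constructions occur. Let $A$ be an abelian surface, let
$\sigma\colon B\to A$ be the blow-up of the origin $o$, and let $E$ be the
exceptional curve.
\begin{itemize}
\item Let $L$ be an ample line bundle of type $\Delta=(d_1,d_2)$. A curve
$D\in|2L|$ is \emph{admissible} if $D_B:=\sigma^*D-4E$ is effective and
reduced, with at most simple singularities. Then $D$ has multiplicity $4$ or
$5$ at $o$. A \emph{surface of type $\tD_\Delta$} is the minimal resolution of
the double cover of $B$ branched over $D_B$ and defined by $\sigma^*L-2E$.
\item Let $M$ be a slope semistable bundle of rank $2$ on $A$ such that
$c=\det M$ is ample, $c^2=8$ and $c_2(M)=2$. The type $\Delta$ of $c$ is
$(1,4)$ or $(2,2)$. Let $\xi$ be the tautological class on $\PP(M)$. A
\emph{surface of type $\tT_\Delta$} is the minimal resolution of a divisor in
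$|3\xi-c|$ with at most rational double points.
\end{itemize}

\begin{theoA}[see Theorem \ref{thm.A}]
Let $\chi\geq 2$. The minimal surfaces of general type and maximal Albanese
dimension with $\chi(\oo_S)=\chi$ and $K_S^2=4\chi+2$ are exactly
\begin{itemize}
\item[$(i)$] the surfaces of type $\tD_\Delta$ with $d_1d_2=\chi+1$;
\item[$(ii)$] for $\chi=2$ only, the surfaces of type $\tT_{(1,4)}$ and
$\tT_{(2,2)}$.
\end{itemize}
All these types occur. The map to $A$ is the Albanese map, of degree $2$ in
case $(i)$ and $3$ in case $(ii)$.
\end{theoA}

Let $\MM_\chi$ be the moduli space of the canonical models of these surfaces.
Let $\MM^{\tD}_\Delta$ and $\MM^{\tT}_\Delta$ be the subsets given by the
various types.

\begin{theoB}[see Theorem \ref{thm.B}]
The sets $\MM^{\tD}_\Delta$ and $\MM^{\tT}_\Delta$ are the connected
components of $\MM_\chi$, and every irreducible component is generically
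smooth. Moreover:
\begin{itemize}
\item[$(i)$] if $\chi\geq3$, each $\MM^{\tD}_\Delta$ is irreducible of
dimension $4\chi-2$, so $\MM_\chi$ has one component for each square dividing
$\chi+1$;
\item[$(ii)$] if $\chi=2$, then $\MM^{\tD}_{(1,3)}$ has three irreducible
components, all of dimension $6$, while $\MM^{\tT}_{(1,4)}$ and
$\MM^{\tT}_{(2,2)}$ are irreducible of dimension $6$ and $7$;
\item[$(iii)$] if $\Delta\neq(1,3),(2,2)$, the canonical model of \emph{every}
surface of type $\tD_\Delta$ has smooth Kuranishi space. This also holds for
all the surfaces with $p_g=q=2$ classified in \cite{PP}.
\end{itemize}
\end{theoB}

We do not treat the next line $K^2=4\chi+3$, which begins with the surfaces
with $p_g=q=2$ and $K^2=7$.

Section \ref{sec.ab} uses Reider's method \cite{Re} to find out when a
quadruple point imposes dependent conditions on $|2L|$.

Section \ref{sec.class} contains the proof of Theorem A. We use Pardini's
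\'etale covers \cite{Pa} and a discrete form of the estimates of Barja, Pardini
and Stoppino \cite{BPS2}. The idea of applying these estimates to a small
negative twist of $K_S$ comes from \cite{DJZ}. The hardest case is $\chi=2$,
where $K^2=5\chi$. The triple covers that appear there are modelled on those
with $\chi=1$ studied in \cite{CH}, \cite{PP5} and \cite{AC}.

Theorem B is proved in Section \ref{sec.mod}. The Appendix contains a short
monodromy computation.

\bigskip
\noindent\textbf{Notation and conventions.} The ground field is $\CC$. Line
bundles are written additively, $\equiv$ is numerical equivalence, and
pull-backs from an abelian variety $A$ are often left implicit. We put
$\wA=\operatorname{Pic}^0(A)$ and $\iota=(-1)_A$; a line bundle is
\emph{symmetric} if $\iota^*L\cong L$. The ideal of $o$ is $\mm$, and
$\widetilde C\subset B$ is the strict transform of a curve $C\subset A$. For
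standard facts on abelian varieties and on double covers we refer to \cite{BL}
and \cite{BHPV}.

\section{Curves with a quadruple point on abelian surfaces}\label{sec.ab}

\begin{lemma}\label{lem.bundle}
Let $M$ be a slope semistable bundle of rank $2$ on an abelian surface, with
$c_1^2=4c_2$. If $c_1$ is divisible by $2$, then $M$ is an extension of two
line bundles of class $c_1/2$. Otherwise $M$ is simple, it is determined by
$c_1$ up to twisting by $\wA$, and its pull-back by some isogeny is the sum of
two copies of a line bundle.
\end{lemma}
\begin{proof}
If $M$ is not stable, there is a sequence
$0\to L_1\to M\to L_2\otimes I_W\to0$ with $L_1-L_2$ of degree zero and
$(L_1-L_2)^2=4\len W$. By the Index Theorem, $L_1\equiv L_2$ and
$W=\emptyset$.

If $M$ is stable then $h^1(\mathcal{E}nd\,M)=2$, so $M$ is simple and
semi-homogeneous \cite[Theorem 5.8]{Mu}. By \cite[Section 7]{Mu}, such a
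bundle splits as stated after an isogeny, and it is determined by
$c_1/\mathrm{rank}$ up to twisting by $\wA$. In particular $c_1/2$ is not the
class of a line bundle.
\end{proof}

In the rest of this section $L$ is an ample line bundle on an abelian surface
$A$, with $L^2=2\delta\geq6$, and degrees are taken with respect to $L$. We
assume that $A$ contains no elliptic curve of degree $1$. Equivalently, $|L|$
has no base points \cite[Section 10.1]{BL}. Put
$h(L)=h^1(A,\mm^4(2L))=h^1(B,2L-4E)$, so that
\begin{equation}\label{eq.dim}
\dim|2L-4E|=4\delta-11+h(L).
\end{equation}

Let $J$ be an ideal of finite colength. Then $H^1(J(2L))^\vee$ is the space of
linear forms $\lambda$ on $(\oo_A/J)(2L)$ that vanish on $H^0(2L)$. The
annihilator of $\lambda$ in $\oo_A$ defines a finite scheme $Z_\lambda$, of
length $\ell=\dim\oo_A\lambda$.

We write $\HH=H^1(\mm^4(2L))^\vee$. If $\lambda\in\HH$, the elements of
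$\mm^2\lambda$ are forms on $\oo_A/\mm^2$, so $\ell\leq1+2+3=6$. If moreover
$Z_\lambda$ lies on a curve smooth at $o$, then $\ell\leq4$. For a curve $C$,
let $\HH_C\subset\HH$ be the subspace of those $\lambda$ with
$Z_\lambda\subset C$. If $2L-C$ is ample, then
\begin{equation}\label{eq.HC}
\HH_C=H^1(C,\mm^4\oo_C(2L))^\vee .
\end{equation}

\begin{lemma}\label{lem.reider}
Let $0\neq\lambda\in H^1(J(2L))^\vee$ and assume $\ell\leq2\delta$. Then
$Z_\lambda$ is the zero scheme of a section of a rank $2$ bundle $\mathcal E$
with determinant $2L$, and one of the following holds:
\begin{itemize}
\item[$(i)$] $\ell=2\delta$ and $\mathcal E$ is an extension of two line
bundles $L_1\equiv L_2\equiv L$;
\item[$(ii)$] $Z_\lambda$ lies on a curve $C$ such that $N=L-C$ is nef,
$N\not\equiv0$ and $C^2+2CN\leq\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
The form $\lambda$ generates the dualizing module of $Z_\lambda$. Hence the
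extension $0\to\oo_A\to\mathcal E\to I_{Z_\lambda}(2L)\to0$ that it defines is
locally free. If $\mathcal E$ is $L$-semistable, Bogomolov's inequality and
Lemma \ref{lem.bundle} give $(i)$.

Otherwise there is a sequence $0\to\oo_A(L+N)\to\mathcal E\to I_W(L-N)\to0$
with $NL>0$. We have $N^2=2\delta-\ell+\len W\geq0$, so $N$ is nef. The
section of $\mathcal E$ has finitely many zeros, so it does not come from the
ample bundle $L+N$. It therefore defines a curve $C\in|L-N|$ containing
$Z_\lambda$, and $\ell=C(C+2N)+\len W$.
\end{proof}

\begin{corollary}\label{cor.cases}
Every non-zero $\lambda\in\HH$ satisfies one of the following:
\begin{itemize}
\item[$(a)$] $\ell=4$ and $Z_\lambda$ lies on an elliptic curve $F$ of degree
$2$;
\item[$(b)$] $\ell=6$ and $Z_\lambda\subset F_1+F_2$, where the $F_i$ are
elliptic curves of degree $2$ through $o$ with $F_1F_2=1$; moreover $\delta=3$
or $L$ has type $(2,2)$;
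\item[$(c)$] $\ell=6$, $\delta=3$ and $\mathcal E$ is an extension
$0\to L_1\to\mathcal E\to L_2\to0$ with $L_i\equiv L$.
\end{itemize}
\end{corollary}
\begin{proof}
Suppose that we are in case $(ii)$ of Lemma \ref{lem.reider}. If $C^2=0$, then
$C$ is a sum of elliptic curves and $2LC\leq\ell\leq6$. So $C$ is a single
elliptic curve, $\ell\leq4$, and we obtain $(a)$.

Let $C^2>0$. If $CN=1$, the Index Theorem gives $N^2=0$, so $N$ is the class of
an elliptic curve of degree $1$, which is excluded. Hence $C^2=CN=2$ and
$\ell=6$. Then $C$ is a theta divisor singular at $o$, that is $C=F_1+F_2$, and
$LC=4$. Finally, either $N^2=0$ or $N\equiv C$. This is $(b)$.
\end{proof}

\begin{proposition}\label{prop.large}
Let $\delta\geq4$.
\begin{itemize}
\item[$(i)$] If $h(L)>0$, there is a curve $C=F$ or $C=F_1+F_2$, as in $(a)$ or
$(b)$, such that $h(L)$ is the number of components of $C$ on which $2L$
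restricts to $\oo(4o)$.
\item[$(ii)$] If $A$ is simple, then $|2L-4E|$ has no base points.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ By Corollary \ref{cor.cases}, $\HH$ is a countable union of subspaces
$\HH_C$, so it equals one of them. Now apply \eqref{eq.HC}, noting that
$\mm^4\oo_C$ is the direct sum of the sheaves $\oo(-4o)$ on the components.

$(ii)$ The sections vanishing at a given point of $B$ correspond to an ideal
$J\subset\mm^4$ of colength $11$. Either $J=\mm^4I_x$ with $x\neq o$, or
$J=\mm^5+v\mm^3$ in suitable local coordinates $u,v$. It suffices to show that
$H^1(J(2L))=0$.

A non-zero $\lambda$ in the dual space has $\ell\leq7$. In the second case this
is because $\mm^2\lambda$ is spanned by $u^2\lambda$ and forms on
$\oo_A/\mm^2$. So Lemma \ref{lem.reider}$(ii)$ applies. Since $A$ is simple,
$C$ and $N$ are ample and $CN\geq2$. Hence $C^2=2$, the curve $C$ is smooth,
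and $\ell\geq6$. But the ideal $J$ cuts a scheme of length at most $5$ on a
smooth curve, a contradiction.
\end{proof}

The case $\delta=3$ needs more work.

\begin{proposition}\label{prop.three}
Let $\delta=3$, and let $L$ vary in its numerical class.
\begin{itemize}
\item[$(i)$] We have $h(L)=0$ for general $L$. Moreover $h(L)\leq3$, with
equality for at most finitely many $L$.
\item[$(ii)$] If $A$ is not the square of an elliptic curve, then $h(L)\leq2$,
with equality for finitely many $L$.
\item[$(iii)$] If $A$ has Picard number $1$, then $h(L)>0$ for finitely many
$L$, and $h(L)=2$ if and only if $L$ is symmetric.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: symmetric $L$.} If $\lambda$ vanishes on $\mm^3$ then
$\ell\leq4$, and $\ell\leq3$ when $Z_\lambda$ lies on a smooth curve. So
Corollary \ref{cor.cases} shows that, for every $L$, the restriction
\begin{equation}\label{eq.cubic}
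\HH\longrightarrow(\mm^3/\mm^4)^\vee
\end{equation}
is injective. If $L$ is symmetric, it follows that $\iota$ acts on $\HH$ as
$-1$. The odd parts of $\oo_A/\mm^4$ and of $H^0(2L)$ have dimension $6$ and
$4$. Hence
\begin{equation}\label{eq.odd}
h(L)=2+\dim\{\text{odd sections of }2L\text{ lying in }\mm^5\}.
\end{equation}

\emph{Step 2: there is an elliptic curve $F\ni o$ of degree $2$.} Then
$\Theta=L-F$ is a principal polarization. The divisors $2L-4E$ and
$2L-4E-\widetilde F$ have degree $0$ and $1$ on $\widetilde F$, so
\[
h(L)\leq h^1(F,2L|_F-4o)+\rho,\qquad \rho=h^1(\mm^2(2\Theta)).
\]
Here $\rho$ is the corank at $o$ of the differential of the Kummer map defined
by $|2\Theta|$. Thus $\rho=0$ for general $L$, and $\rho=2$ exactly when $L$ is
symmetric. The value $\rho=1$ occurs only if $\Theta=F_1+F_2$ is reducible. In
that case $FF_1=FF_2=1$, because $LF_i\geq2$, and so $A\cong F\times F$.

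It remains to exclude $h(L)=3$ when $\Theta$ is irreducible and $L$ is
symmetric. By \eqref{eq.odd} there would be a curve $D\in|2L|$ containing
$A[2]$, with multiplicity at least $5$ at $o$. Six symmetric theta curves pass
through $o$, each containing five other points of $A[2]$. As $D\Theta=8<10$,
all six are components of $D$. This contradicts $(D-6\Theta)\Theta<0$.

\emph{Step 3: there is no elliptic curve of degree $2$.} Now every non-zero
$\lambda$ is as in $(c)$. Regard the target of \eqref{eq.cubic} as the space of
binary cubics. If $\lambda$ maps to a cube, then $\dim\mm^2\lambda\leq2$ and
$\ell\leq5$. So $\PP(\HH)$ misses the twisted cubic in $\PP^3$, and
$h(L)\leq2$.

Assume $h(L)>0$. Fix $L_0\equiv L$, write $L_i=L_0+P_i$, and let $\Sigma$ be
the summation map on zero-cycles. The biadditive morphism
$(P_1,P_2)\mapsto\Sigma(P_1\cdot P_2)$ is zero, so
\[
o=\Sigma(c_2(\mathcal E))=\Sigma(L_0\cdot L_0)+\Sigma(L_0\cdot(2L-2L_0)).
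\]
The map $P\mapsto\Sigma(L_0\cdot P)$ is an isogeny $\wA\to A$. Hence there are
finitely many possibilities for $L$.

\emph{Step 4: Picard number $1$.} It remains to show that $h(L)\leq1$ when $L$
is not symmetric. Any curve $C\equiv L$ is integral, of arithmetic genus $4$
and geometric genus at least $2$, so its singular points are double. We note
the following fact.
\begin{itemize}
\item[$(*)$] Among the curves $C\equiv L$ singular at $o$, only countably many
have geometric genus $2$ or satisfy $\iota C=C$.
\end{itemize}
Indeed, $A$ contains countably many curves of genus $2$ up to translation. If
$\iota C=C$, then $C$ is given by an even section of one of the $16$ symmetric
bundles. The even sections form a space of dimension at most $2$, and they do
not all vanish at $o$.

Let $\lambda\neq0$. By $(c)$, the scheme $Z_\lambda$ is a Cartier divisor of
class $L_1|_C$ on a curve $C\in|L_2|$. Its ideal in $\oo_A$ lies in $\mm^2$, so
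$C$ is singular at $o$. Let $\nu\colon C'\to C$ be the normalization, and let
$\mathfrak e$ be the divisor of degree $2$ on $C'$ defined by $\mm$.

We claim that $\nu^*Z_\lambda=3\mathfrak e$. This is clear if $C$ has one branch
at $o$. If it has two, a local equation $g$ of $Z_\lambda$ has orders $(3,3)$
or $(2,4)$ on them. For a general coordinate $u$ the function $u^4/g$ is
regular on $C$, and this rules out $(2,4)$.

Assume $\iota C\neq C$. The equations of $C$ and $\iota C$ agree modulo $\mm^3$
and $C\cdot\iota C=6$, so $\nu^*(\iota C)=3\mathfrak e$ as well. Thus
$L_1-\iota^*L_2=L-\iota^*L$ is a non-zero element of the finite kernel of
$\nu^*\colon\wA\to\operatorname{Pic}^0(C')$. Let $e>1$ be its order. On the
corresponding cyclic cover of $A$, the curve $C$ splits into $e$ translates of
a curve of self-intersection $6/e$. This number is even, so $e=3$ and $C$ has
geometric genus $2$.

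By $(*)$, the space $\HH$ is a countable union of subspaces $\HH_C$, hence it
equals one of them. The sheaf $\mm^4\oo_C(2L)$ has degree $12-7=5$, while
$\deg\omega_C=6$. By \eqref{eq.HC} and duality, $\HH_C$ is the space of
sections of a torsion-free sheaf of rank $1$ and degree $1$ on $C$. As $C$ is
not rational, $\dim\HH_C\leq1$.
\end{proof}

\begin{proposition}\label{prop.sym}
Assume that $\delta=3$, that $A$ has Picard number $1$ and that $L$ is
symmetric.
\begin{itemize}
\item[$(i)$] Some admissible curve in $|2L|$ is a limit of admissible curves in
systems $|2L'|$, where $L'$ tends to $L$ and $h(L')=0$.
\item[$(ii)$] For general $s\in H^0(B,2L-4E)$, multiplication by $s$ is an
isomorphism $H^1(\oo_B)\to H^1(B,2L-4E)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Gamma\subset\wA$ be the degeneracy locus of the maps
$H^0(L+P)\to(\oo_A/\mm^2)(L+P)$, whose source and target have dimension $3$. It
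is not all of $\wA$, because $|L|$ defines a generically \'etale map to
$\PP^2$. Its class is the dual polarization \cite[Section 14.4]{BL}, which has
type $(1,3)$ and so generates $\mathrm{NS}(\wA)$. Thus $\Gamma$ is an integral
symmetric curve, and its tangent direction is not constant.

At a smooth point $P\in\Gamma$ the corank is $1$. We obtain a unique curve
$C_P\in|L+P|$ singular at $o$, with equation $s_P\in H^0(B,L+P-2E)$. The map
$s_P\colon H^1(\oo_B)\to H^1(B,L+P-2E)\cong\CC$ is the obstruction to deforming
$s_P$, so its kernel is $T_P\Gamma$. By $(*)$, for general $P$ the curve
$\widetilde C_P$ is smooth of genus $3$ and differs from $\widetilde C_{-P}$.

$(i)$ The union of two distinct smooth curves has simple singularities. So
$C_P+C_{-P}$ is admissible, and so is $C_Q+C_{Q'}$ for $(Q,Q')$ near $(P,-P)$.
The sum map $\Gamma\times\Gamma\to\wA$ is dominant, so the claim follows from
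Proposition \ref{prop.three}$(i)$.

$(ii)$ Consider the sequence
\[
0\to\oo_B(\widetilde C_P)\xrightarrow{s_{-P}}\oo_B(2L-4E)\to
\oo_{\widetilde C_{-P}}(2L-4E)\to0 .
\]
The first two terms have $h^0=1$ and $h^0=4$. The third has degree $4$, so
$h^0\leq3$. Hence $s_{-P}$ is injective on $H^1$. So multiplication by
$s_Ps_{-P}$ is a map of rank $1$ between $2$-dimensional spaces. Its kernel is
$T_P\Gamma$, and its image is annihilated by a form $\lambda$ with
$Z_\lambda\subset C_{-P}$.

This image varies with $P$. Otherwise infinitely many curves $C_Q$ would contain
the same scheme of length $6$. They would all cut the same divisor on one of
them, say $C$, whereas $\wA\to\operatorname{Pic}^0(C)$ has finite kernel. So we
can find two such maps with different kernels and different images. Their sum
is an isomorphism.
\end{proof}

\section{Surfaces with $K^2=4\chi+2$}\label{sec.class}

We first compute the invariants of the two constructions.

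\begin{proposition}\label{prop.inv}
\begin{itemize}
\item[$(i)$] A surface of type $\tD_\Delta$ with $\delta=d_1d_2\geq3$ has
$\chi=\delta-1$ and $K^2=4\chi+2$, and $A$ contains no elliptic curve of degree
$1$.
\item[$(ii)$] Let $M$ be semistable of rank $2$, with $c=\det M$ ample and
$c^2=4c_2(M)$. If $X\in|3\xi-c|$ has at most rational double points, its
minimal resolution $S$ has $\chi=c_2(M)$, $K^2=5\chi$ and
$\pi_1(S)\cong\pi_1(A)$.
\end{itemize}
In both cases the surface is minimal of general type, with Albanese variety
$A$. Its canonical model is the double cover of $B$ in $(i)$, and $X$ in
$(ii)$.
\end{proposition}
\begin{proof}
$(i)$ An elliptic curve $F\ni o$ of degree $1$ would satisfy
$D_B\widetilde F=-2$ and $\widetilde F^2=-1$, forcing $2\widetilde F\leq D_B$.
So $|L|$ has no base points, and $h^1(B,2E-L)=h^1(\mm(L))=0$. This gives $q=2$,
and the double cover is then the Albanese map. The canonical class is the
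pull-back of $L-E$, which has positive degree on $E$. All rational curves lie
over points of $A$, so this class is ample on the double cover of $B$. The
values of $\chi$ and $K^2$ follow from the usual formulae.

$(ii)$ By Lemma \ref{lem.bundle} the class $\xi-c/2$ is nef, so $\xi$ and
$3\xi-c$ are ample. We have $K_X=\xi|_X$, $K_X^2=2c^2-3c_2(M)$ and
$\chi(\oo_X)=\chi(M)=c_2(M)$. The rest is the Lefschetz theorem.
\end{proof}

From now on $S$ is minimal, of general type and of maximal Albanese dimension,
with Albanese map $\alpha\colon S\to A$. We put
\[
\chi=\chi(\oo_S),\qquad \gamma=\gamma(S)=K_S^2-4\chi .
\]
We are interested in $\gamma=2$, but we must also allow $\gamma=1$ in order to
deal with quotients of $S$. A \emph{factorization of degree $m$} is a dominant
rational map $f\colon S\dashrightarrow Y$ of degree $m$, with $Y$ a smooth
surface, such that $\alpha=g\circ f$ for some $g\colon Y\to A$. Then $g$ is the
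Albanese map of $Y$.

\begin{lemma}\label{lem.Y}
Let $Y$ be a smooth surface of maximal Albanese dimension.
\begin{itemize}
\item[$(i)$] If $L$ is nef and big, then $K_YL\geq0$. If equality holds, the
minimal model of $Y$ is abelian and $L$ is pulled back from it.
\item[$(ii)$] If $Y$ is minimal of Kodaira dimension $1$, then $\chi(\oo_Y)=0$
and the Albanese map is finite. Moreover $K_YL\geq2$ for every $L$ of positive
degree on the elliptic fibres.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The class $K_Y$ is the pull-back of the nef canonical class of the
minimal model, plus an effective divisor containing all exceptional curves.
Apply the Index Theorem.

$(ii)$ The Albanese map contracts no fibre, so all fibres are multiples of
smooth elliptic curves. By \cite{Se} we have $Y=(C\times F)/G$, where $F$ is
elliptic and the finite group $G$ acts faithfully on both factors and freely on
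the product. Maximal Albanese dimension means that $C/G$ and $F/G$ are both
irrational. This gives the first two claims, and shows that $G$ acts on $F$ by
translations.

Let $b\geq1$ be the genus of $C/G$. Then
$K_Y\equiv(2b-2)F+\sum(m_i-1)F_i$, where the multiple fibres $m_iF_i$ lie over
the branch points of $C\to C/G$. An abelian cover cannot have exactly one
branch point, so $K_YL\geq2$.
\end{proof}

We shall use the following construction twice. Let $g\colon Y\to A$ be a
generically finite Albanese map, put $q=\dim A$, and fix a very ample $H$ on
$A$. Let $g_n\colon Y_n\to A$ be the base change of $g$ by multiplication by
$n$. Then $Y_n\to Y$ is a connected \'etale cover of degree $N=n^{2q}$. Let $C$
be a general curve in $g_n^*|H|$. It is smooth and irreducible, and $n^2C$ is
numerically equivalent to the pull-back of $g^*H$.

Given a line bundle on $Y$ with pull-back $L_n$, let $V_j$ be the image of
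$H^0(L_n-jC)$ under restriction to $C$, and put $r_j=\dim V_j$ for $j\geq0$.
Then
\[
h^0(L_n-JC)=\sum_{j\geq J}r_j .
\]
Computing degrees on $C$, we see that $r_j=O(N/n^2)$ and that only $O(n^2)$ of
the $r_j$ are non-zero. Hence the sum changes by $o(N)$ if we omit a bounded
number of terms, or alter each non-zero term by a bounded amount. Recall also
that $\dim VW\geq\dim V+\dim W-1$ for non-zero spaces of sections $V$, $W$ on
$C$.

The next lemma is a case of the Clifford--Severi inequality and of its equality
statement, see \cite{Ba} and \cite{BPS3}. We include a proof of the version we
need.

\begin{lemma}\label{lem.CS}
Let $f$ be a factorization of degree $m$, which is a morphism on a blow-up $S'$
of $S$. Let $L$ be a line bundle on $Y$ such that $K_{S'}-f^*L$ is effective
and $h^0(L+P)\geq r\geq1$ for all $P\in\wA$. Then $K_S^2\geq2rm$. If
$K_S^2<(2r+1)m$, then $g$ is birational onto $A$, and $K_S-\alpha^*\Theta$ is
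effective for an ample $\Theta$ with $\Theta^2=2r$.
\end{lemma}
\begin{proof}
A curve on which $L$ is negative is a fixed component of every $|L+P|$.
Subtracting such curves, we may assume that $L$ is nef. Fix $k\geq1$, and let
$L_n$ be the pull-back of $L+P$ for very general $P$. Then $h^0(L_n)\geq rN$
and $h^0(kL_n)\leq Nh^0(kL)$.

For $k(j-1)<i\leq kj$, the restriction of $H^0(kL_n-iC)$ to $C$ has dimension
at least $\dim V_j^k\geq k(r_j-1)$. Summing and letting $n\to\infty$, we get
$h^0(kL)\geq k^2r$. So $L$ is big. Then $h^1(kL)$ is bounded, and
\[
h^0(kL)=\tfrac12k^2L^2-\tfrac12kK_YL+O(1).
\]
Hence $L^2\geq2r$, and equality forces $K_YL\leq0$. Since $K_S^2\geq mL^2$, we
conclude by Lemma \ref{lem.Y}$(i)$.
\end{proof}

\begin{lemma}\label{lem.G}
Let $G=\alpha^*\Theta$ with $\Theta$ ample. If $K_S-G$ is effective and
$K_S^2\leq G^2+2$, then $K_S\equiv G$.
\end{lemma}
\begin{proof}
We have $G^2\leq K_SG\leq K_S^2$, and $K_SG-G^2$ is even. Suppose that
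$K_SG=G^2+2$. Then $K_S(K_S-G)=0$, so $K_S-G$ consists of rational curves. They
are contracted by $\alpha$, contradicting $G(K_S-G)=2$. Hence $K_SG=G^2$, and
the Index Theorem gives $K_S\equiv G$.
\end{proof}

\begin{proposition}\label{prop.triple}
Assume that $\gamma\leq\min\{2,\chi\}$ and that there is a factorization of
degree $3$ with $Y$ not of general type. Then $\gamma=\chi$ and $S$ is as in
Proposition \ref{prop.inv}$(ii)$.
\end{proposition}
\begin{proof}
Take $Y$ minimal, so that $\chi(\oo_Y)=0$ and $g$ is finite. Resolve $f$ to a
morphism $S'\to Y$, and use the trace to write
$f_*\omega_{S'}=\omega_Y\oplus M$. The sheaf $M$ is torsion-free of rank $2$,
with $\chi(M)=\chi$. The sheaf $g_*M$ is a direct summand of
$\alpha_*\omega_S$, so it satisfies generic vanishing \cite{Ha} and is
therefore nef \cite[Theorem 4.1]{PaPo}. Hence $M$ is nef, and
$h^0(M\otimes P)\geq\chi$ for all $P\in\wA$.

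Choose a sequence of blow-ups $\pi\colon Y'\to Y$ such that
$M'=\pi^*M/\mathrm{torsion}$ is locally free. It is nef, so $c_2:=c_2(M')\geq0$.
Put $c=c_1(M')$, $\chi'=\chi(M')$ and $\kappa=cK_{Y'}\geq0$. We have
$R^1\pi_*M'=0$ and $M\subset\pi_*M'$ with finite colength. So $\chi'\geq\chi$,
with equality only if $M=\pi_*M'$.

Sections of $M'$ are regular $2$-forms on a model of $S$. Since
$K_S^2<6\chi$, Lemma \ref{lem.CS} gives
\begin{equation}\label{eq.sub}
h^0(L_1+P)<\chi\quad\text{for every line bundle }L_1\subset M'
\text{ and general }P .
\end{equation}
In particular there is an injection $Q_1\oplus Q_2\to M'$ with $Q_i\in\wA$. For
general $P$ we have $h^2(Y',P)=\chi(\oo_Y)=0$, and therefore
$H^2(S^2M'\otimes P)=0$.

The ratio of two independent sections of $M'$ has degree $3$ over $\CC(Y)$. So
$H^0(S^2M'\otimes P)$ injects into $H^0(2K_S+P)$, and Riemann--Roch yields
\begin{equation}\label{eq.S2}
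\gamma+5\chi=K_S^2+\chi\geq\chi(S^2M')=5\chi'+c_2+\kappa,
\qquad c^2=2\chi'+2c_2+\kappa .
\end{equation}
Thus $c_2\leq2$ and $c$ is big.

Suppose that there is a sequence $0\to L_1\to M'\to L_2\otimes I_W\to0$ with
$(L_1-L_2)c>0$, that is $L_1^2>L_2^2$. The bundle $L_2$ is nef, and by
\eqref{eq.sub} all its twists by $\wA$ have sections. The proof of Lemma
\ref{lem.CS} shows that $L_2^2\geq2$. By the Index Theorem
$c_2\geq L_1L_2>2$, a contradiction.

So $M'$ is $c$-semistable, and $c^2\leq4c_2$ by Bogomolov's theorem. The second
formula in \eqref{eq.S2} now gives $c_2\geq\chi'$. Since $\gamma\leq\chi$, the
first one forces
\[
\kappa=0,\qquad \gamma=c_2=\chi'=\chi,\qquad c^2=4\chi .
\]
By Lemma \ref{lem.Y}$(i)$, we have $Y=A$ and $c$ has degree zero on the
exceptional curves. As $M'$ is generated relative to $\pi$, it descends to a
bundle on $A$. This bundle is $\pi_*M'=M$.

The Stein factorization of $\alpha$ is thus a flat triple cover with
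Tschirnhausen bundle $M^\vee$. By \cite{Mi} it is given by a section of
$S^3M\otimes(\det M)^{-1}$. Outside finitely many points of $A$, it coincides
with the corresponding divisor $X\in|3\xi-c|$. Let $p\colon X\to A$ be the
projection and $\nu\colon S''\to X$ a resolution.

We have $\omega_X=\oo_X(\xi)$, and $p_*\omega_X$ is an extension of $\oo_A$ by
$M$. The inclusion $\alpha_*\omega_S\subset p_*\omega_X$ is an inclusion of
vector bundles which agree in codimension $1$, so it is an equality. Since
$\omega_X$ is generated relative to $p$, we get $\nu_*\omega_{S''}=\omega_X$.
Hence $X$ is normal, with at most rational double points.
\end{proof}

\begin{proposition}\label{prop.factor}
If $\gamma\leq\min\{2,\chi\}$, there is either a factorization of degree $2$,
or a factorization of degree $3$ with $Y$ not of general type.
\end{proposition}
\begin{proof}
Assume the contrary. Let $d$ be the degree of $\alpha$ onto its image; then
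$q\geq3$ or $d\geq4$. Put $m=3$ if a factorization of degree $3$ exists, and
$m=4$ otherwise. We apply the above construction to $S$ and $K_S$, writing
$\alpha_n\colon S_n\to A$ and $K_n=K_{S_n}$.

\emph{Step 1: the maps defined by $|K_n-jC|$ descend to $S$.} Let
$\KK=\CC(S_n)$, and let $\KK_0$ be the function field of $\alpha_n(S_n)$, so
that $[\KK:\KK_0]=d$. Trivialize the line bundles coming from $A$ at the generic
point of $\alpha_n(S_n)$. Then the sections of $K_n-jH+P$ span a $\KK_0$-space
$U_j(P)$ of rational $2$-forms. All twists of $H$ are very ample, so
$U_{j+1}(P')\subset U_j(P)$ for all $P,P'\in\wA$.

Write $U_j=U_j(0)$, and call $j\geq1$ \emph{regular} if
$U_{j-1}=U_{j+1}\neq0$. All but at most $2d+1$ of the indices with $U_j\neq0$
are regular. For regular $j$, the space $U_j(P)$ is independent of $P$, so it
is stable under the Galois group $A[n]$.

Let $\KK_j\supset\KK_0$ be the field generated by the ratios of elements of
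$U_j$, and put $m_j=[\KK:\KK_j]$. The group $A[n]$ acts faithfully on $\KK_0$.
So the invariants of $\KK_j$ define a factorization of degree $m_j$, and
$m_j=1$ or $m_j\geq m$.

Since $U_{j+1}\neq0$, the map $\alpha_n$ factors through the map defined by
$|K_n-jC|$. Hence the image of the latter has function field $\KK_j$, and $C$
is pulled back from this image. Therefore $V_j$ defines a map of degree $m_j$
on $C$.

\emph{Step 2: two inequalities.} Let $\Phi_j$ be the moving part of $|K_n-jC|$.
Then $e_j=\Phi_jC$ is the degree of the moving part of $V_j$, and
$e_j\geq2r_j-2$ by Clifford's theorem. We always have
$\dim V_j^2\geq2r_j-1$. For regular $j$ one of these bounds improves:
\[
e_j\geq m(r_j-1)\ \text{ if }m_j>1,\qquad
\dim V_j^2\geq r_j+\min\{e_j,2r_j-3\}=3r_j-3\ \text{ if }m_j=1 .
\]
The second bound is Castelnuovo's lemma. Moreover $\Phi_j-\Phi_{j+1}-C$ is
effective and the $\Phi_j$ are nef, so $\Phi_j^2\geq\Phi_{j+1}^2+2e_{j+1}$.

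Fix a small rational $\epsilon>0$. Then $K_S-2\epsilon\alpha^*H$ is nef and
big, because $\alpha$ factors through the canonical model. Take $n$ such that
$J=\epsilon n^2$ is an integer, and put $R=K_n-JC$. Let $xN$ be the sum of the
$r_j$ over the regular $j>J$ with $m_j>1$. Then
\begin{equation}\label{eq.two}
\begin{split}
R^2&\geq2\sum_{j>J}e_j\geq4h^0(R)+(2m-4)xN-o(N),\\
h^0(2R)&\geq2\sum_{j>J}\dim V_j^2\geq6h^0(R)-2xN-o(N).
\end{split}
\end{equation}

We need to estimate $h^2(R)=h^0(JC)$. Let $\mathcal F$ be a coherent sheaf on
$A$, let $R^i\widehat{\mathcal F}$ be the cohomology sheaves of its
Fourier--Mukai transform, and let $\phi_H\colon A\to\wA$ be the isogeny given
by $H$. By \cite[Corollary 2.4]{JP}, for all sufficiently small $t=k/n^2>0$ and
general $P$,
\[
N^{-1}h^i\bigl(n_A^*\mathcal F\otimes\oo_A(P-kH)\bigr)
=\frac{t^q}{\chi(H)}\,
\chi\bigl(\phi_H^*R^i\widehat{\mathcal F}\otimes\oo_A(t^{-1}H)\bigr),
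\]
where the right-hand side is a value of the Hilbert polynomial. For
$\mathcal F=\alpha_*\omega_S$, the sheaf $R^2\widehat{\mathcal F}$ is the
residue field at the origin, so for $i=2$ we obtain $t^q\chi(H)$. Since
$h^0(JC)\leq h^0((J+1)C-P)$, it follows that
\[
h^2(R)\leq\eta N+o(N),\qquad \eta=\epsilon^q\chi(H).
\]

Put $a=K_S\cdot\alpha^*H$ and $b=(\alpha^*H)^2$. By Riemann--Roch and
Kawamata--Viehweg vanishing,
\begin{gather*}
R^2/N=K_S^2-2\epsilon a+\epsilon^2b,\qquad
h^0(2R)/N=\chi+K_S^2-3\epsilon a+2\epsilon^2b,\\
h^0(R)/N\geq\chi-\tfrac12\epsilon a+\tfrac12\epsilon^2b-\eta-o(1).
\end{gather*}
When we substitute in \eqref{eq.two}, the terms in $a$ cancel and we get
\[
\gamma\geq(2m-4)x+\epsilon^2b-4\eta-o(1),\qquad
\gamma\geq\chi-2x+\epsilon^2b-6\eta-o(1).
\]
Now $\epsilon^2b>6\eta$. For $q\geq3$ this holds because $\epsilon$ is small.
For $q=2$ it holds because $b=2d\chi(H)$ and $d\geq4$. So, for large $n$,
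\begin{equation}\label{eq.strict}
\gamma>(2m-4)x,\qquad \gamma>\chi-2x .
\end{equation}

\emph{Step 3: the case $m=3$.} By \eqref{eq.strict} we have $2\gamma>\chi$, so
$\chi\leq3$. There is a factorization of degree $3$ with $Y$ minimal of general
type, and $K_S^2\geq3K_Y^2\geq12$. Hence $\chi=3$, $\gamma=2$, $K_S^2=14$ and
$K_Y^2=4$. So $Y$ lies on the Severi line, and $K_Y=g^*\Theta$ with $\Theta$
ample \cite{BPS1}. The divisor $G=\alpha^*\Theta$ has $G^2=12$, and it
contradicts Lemma \ref{lem.G}.

\emph{Step 4: the case $m=4$.} By \eqref{eq.strict} we have $3\gamma>2\chi$.
Hence $\gamma=\chi\leq2$, and then $x>0$. Choose a regular $j$ with
$m_j\geq4$, and let $f\colon S'\to Y$ be a model of the corresponding
factorization. The $\KK_j$-line $\KK_jU_j$ is stable under $A[n]$. By Galois
descent, it is spanned by a rational $2$-form $\omega$ on $S$.

Let $\mathcal L\subset f_*\omega_{S'}$ be the rank $1$ subsheaf of the sections
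lying in $\CC(Y)\omega$. Multiplying a section of $K_n-jC$ by sections of
$jH+P$, we see that every twist by $\wA$ of the pull-back of $\mathcal L$ to
$Y_n$ has a section. So finitely many translates of the closed set
$\{P: h^0(\mathcal L\otimes P)>0\}$ cover $\wA$, and this set is $\wA$ itself.

After blowing up $Y$ and $S'$, the pull-back of $\mathcal L$ modulo torsion is
a line bundle to which Lemma \ref{lem.CS} applies with $r=1$. We get
$K_S^2\geq2m_j\geq8$, so $K_S^2=10<3m_j$. Therefore $d=m_j$, and
$K_S-\alpha^*\Theta$ is effective for a principal polarization $\Theta$ on the
surface $A$. Lemma \ref{lem.G} gives $K_S\equiv\alpha^*\Theta$, so $d=5$. But
then $2c_1(\alpha_*\omega_S)\equiv\alpha_*K_S\equiv5\Theta$, which is
impossible.
\end{proof}

\begin{proposition}\label{prop.double}
Assume that $\gamma\in\{1,2\}$ and that there is a factorization of degree $2$.
Then $\gamma=2$, and $S$ is of type $\tD_\Delta$ with $d_1d_2=\chi+1$.
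\end{proposition}
\begin{proof}
Take $Y$ minimal, and let $D\in|2L|$ be the reduced branch curve. In the
canonical resolution, let $2m_i$ or $2m_i+1$ be the multiplicity of the branch
curve at the $i$-th centre. Let $t$ be the number of contractions needed to
pass from the canonical resolution to $S$. The formulae of
\cite[Chapter V, Section 22]{BHPV} give
\begin{equation}\label{eq.double}
\begin{split}
\chi&=2\chi(\oo_Y)+\tfrac12L(K_Y+L)-\tfrac12\sum m_i(m_i-1),\\
\gamma&=2\gamma(Y)+2K_YL+2\sum(m_i-1)+t .
\end{split}
\end{equation}
All terms in the second formula are non-negative, so $K_YL\leq1$. If $Y$ had
Kodaira dimension $1$, then $L$ would have positive degree on the fibres,
because $S$ is of general type. This contradicts Lemma \ref{lem.Y}$(ii)$. Three
cases remain.

\emph{$Y$ is abelian.} If all $m_i=1$, then $t=0$ and $\gamma=0$. So exactly
one centre has $m_i=2$, while $t=0$ and $\gamma=2$. If this centre were
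infinitely near to another one, the two would form a $[3,3]$-point. The first
exceptional curve would then be an isolated $(-2)$-curve of the branch locus,
giving $t>0$. So the centre is a point of $Y=A$, which we take as the origin.
Then $D$ is admissible and $L^2=2\chi+2$.

\emph{$Y$ is of general type and $K_YL=1$.} Then $\gamma(Y)=t=0$ and all
$m_i=1$, so $K_Y+L$ is nef. By \cite{BPS1}, $K_Y$ is pulled back from $A$.
Hence a rational component $\Gamma$ of $D$ has $K_Y\Gamma=0$ and
$D\Gamma\geq0$. Any other component has $D\Gamma\geq\Gamma^2\geq-K_Y\Gamma$.
Summing, we obtain $4L^2\geq-K_YD=-2$. Since $L^2$ is odd, $L^2\geq1$. This
contradicts the Index Theorem, as $K_Y^2\geq4$.

\emph{$Y$ is of general type and $K_YL=0$.} Then $D$ consists of $(-2)$-curves,
so all $m_i=1$ and $K_S^2=2K_Y^2$. Hence $\gamma=2\gamma(Y)-2L^2$, where $L^2$
is even and non-positive. Thus $D=0$, $\gamma=2$ and $\gamma(Y)=1$.

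In all cases $\gamma=2$. It remains to exclude the last case. There
$\gamma(Y)=1$, so by what we have just proved $Y$ has no factorization of
degree $2$. Propositions \ref{prop.factor}, \ref{prop.triple} and
\ref{prop.inv} then give $\pi_1(Y)\cong\pi_1(A)$. But $\pi_1(S)$ has index $2$
in $\pi_1(Y)$ and surjects onto $\pi_1(A)$, a contradiction.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm.A}
Let $\chi\geq2$. Then $K_S^2=4\chi+2$ if and only if $S$ is of type
$\tD_\Delta$ with $d_1d_2=\chi+1$, or $\chi=2$ and $S$ is of type
$\tT_{(1,4)}$ or $\tT_{(2,2)}$. All these types occur.
\end{theorem}
\begin{proof}
The equivalence follows from Propositions \ref{prop.inv}, \ref{prop.triple},
\ref{prop.factor} and \ref{prop.double}. Admissible curves exist by
Proposition \ref{prop.sym} if $\chi=2$, and by Proposition
\ref{prop.large}$(ii)$ and Bertini's theorem if $\chi\geq3$.

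Chen and Hacon \cite{CH} constructed a surface with $p_g=q=2$, $K^2=5$ and
Albanese map of degree $3$. Proposition \ref{prop.triple} applies to it, with
$c$ of type $(1,2)$. There is an isogeny of degree $2$ under which $c$ pulls
back to type $(1,4)$. The induced \'etale cover is of type $\tT_{(1,4)}$.

Finally, let $M$ be the sum of two general translates of the principal
polarization of a Jacobian. The divisors in $|3\xi-c|$ have equation
\[
a_0s_0u^3+a_1s_1u^2v+a_2s_2uv^2+a_3s_3v^3=0,\qquad a_i\in\CC,
\]
where $s_i$ defines a translate $\Theta+iy$ of a smooth theta curve and
$y\in A$ is general. If $z-y$, $z$, $z+y$ all lie on $\Theta$, then $z$ is a
Weierstrass point, so $y$ is not general. Hence the $s_i$ have no common zero,
and the base locus is $\{v=s_0=0\}\cup\{u=s_3=0\}$. The general divisor is
smooth along it, hence everywhere. It is of type $\tT_{(2,2)}$.
\end{proof}

\section{The moduli space}\label{sec.mod}

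Let $X$ be the canonical model of $S$, and put
$\tau(X)=\dim\Ext^1(\Omega_X,\oo_X)$. Near $[X]$, the moduli space is a finite
quotient of the Kuranishi space of $X$. So the Kuranishi space is smooth as
soon as $\tau(X)$ is at most the dimension of the moduli space at $[X]$.

On an abelian surface, contraction identifies $H^{1,1}(A)$ with the dual of
$H^1(T_A)$. Hence $k$ independent divisor classes extend along a subspace of
$H^1(T_A)$ of dimension $4-k$.

\begin{proposition}\label{prop.tangent}
Let $S$ be of type $\tD_\Delta$, with $\chi\geq2$. Then $\tau(X)\leq4\chi-2$ in
each of the following cases:
\begin{itemize}
\item[$(i)$] $h(L)=0$;
\item[$(ii)$] $\Delta\neq(1,3),(2,2)$;
\item[$(iii)$] $(A,L)$ is as in Proposition \ref{prop.sym} and $D$ is general.
\end{itemize}
The canonical models of the surfaces with $p_g=q=2$ classified in \cite{PP}
have smooth Kuranishi space.
\end{proposition}
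\begin{proof}
We begin as in \cite{PP}. Let $\beta\colon X\to B$ be the double cover. Take
the sequence $0\to T_B\to\oo_B^{\oplus2}\to\oo_E(-E)\to0$ and its twist by
$2E-L$. Since $H^1(B,2E-L)=0$, they give
$H^1(\beta^*T_B)=H^1(T_B)=H^1(T_A)$. Dualizing
$0\to\beta^*\Omega_B\to\Omega_X\to\Omega_{X/B}\to0$, we obtain an exact
sequence
\[
H^0(\oo_{D_B}(D_B))\to\Ext^1(\Omega_X,\oo_X)\to H^1(T_B)
\xrightarrow{\ \mathrm{ob}\ }H^1(\oo_{D_B}(D_B)).
\]
The map $\mathrm{ob}$ is given by differentiating the equation $s$ of $D_B$, so
it is the obstruction to extending $D_B$. The class of $L$ extends along its
kernel, hence $\dim\ker(\mathrm{ob})\leq3$.

Let $k\leq2$ be the dimension of the kernel of
$s\colon H^1(\oo_B)\to H^1(B,D_B)$. By \eqref{eq.dim},
\[
\tau(X)\leq4\chi-7+h(L)+k+\dim\ker(\mathrm{ob}).
\]
This settles $(i)$. It also settles $(iii)$, where $h(L)=2$ and $k=0$.

For $(ii)$, Proposition \ref{prop.large} allows us to assume that $h(L)=1$ and
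that $\oo_{\widetilde F}(D_B)$ is trivial for an elliptic curve $F\ni o$. If
$\widetilde F\not\subset D_B$, restriction to $\widetilde F$ shows that
$k\leq1$, and we are done.

Otherwise write $D_B=\widetilde F+D'$. The restriction of $\mathrm{ob}$ to
$\widetilde F$ is the obstruction map of $\widetilde F$, followed by
multiplication by the equation of $D'$:
\[
H^1(T_B)\to H^1(\oo_{\widetilde F}(\widetilde F))\to
H^1(\oo_{\widetilde F}(D_B)).
\]
The second arrow is a surjection of $1$-dimensional spaces. So the class of $F$
also extends along $\ker(\mathrm{ob})$, and $\dim\ker(\mathrm{ob})\leq2$. This
proves $(ii)$.

Finally, consider the surfaces of \cite{PP}, for which $|2L-4E|$ is a pencil
without base points. On the two components of dimension $4$, the curve $D_B$ is
a reduced fibre, so $h^0(\oo_{D_B}(D_B))=1$. On the component of dimension $3$,
it is the sum of two half-fibres, so $h^0(\oo_{D_B}(D_B))=0$. The exact
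sequence above gives $\tau(X)\leq4$ and $\tau(X)\leq3$, respectively.
\end{proof}

\begin{proposition}\label{prop.modD}
If $\chi\geq3$, then $\MM^{\tD}_\Delta$ is irreducible of dimension $4\chi-2$.
The space $\MM^{\tD}_{(1,3)}$ is connected and has three irreducible
components, all of dimension $6$.
\end{proposition}
\begin{proof}
Take an irreducible fine moduli space of $\Delta$-polarized abelian surfaces
with a level structure. Remove the surfaces containing an elliptic curve of
degree $1$. Let $\mathcal B$ be the component of the relative Picard scheme
given by the polarization. It is smooth and irreducible of dimension $5$.

The triples $(A,L,D)$ with $D\in|2L|$ and $\operatorname{mult}_oD\geq4$ form a
scheme $\mathcal W$, defined by $10$ equations in a $\PP^{4\delta-1}$-bundle
over $\mathcal B$. So every component of $\mathcal W$ has dimension at least
$4\delta-6=4\chi-2$. The admissible curves form an open subset
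$\mathcal W^\circ$. It maps onto $\MM^{\tD}_\Delta$ with finite fibres, since
$(A,o,L,D)$ is recovered from the Albanese map.

Let $\mathcal B_k\subset\mathcal B$ be the locus where $h(L)=k$. By
\eqref{eq.dim}, $\mathcal W$ is a $\PP^{4\delta-11+k}$-bundle over
$\mathcal B_k$. The open set $\mathcal B_0$ gives one component of dimension
$4\delta-6$, which we call the main one. For $k\geq1$, a part of
$\mathcal B_k$ of dimension at most $4-k$ gives no component.

In the moduli space of polarized abelian surfaces, those with Picard number
greater than $1$ lie on countably many surfaces. The squares of elliptic curves
lie on countably many curves. If $\delta\geq4$, Proposition \ref{prop.large}
therefore gives $\dim\mathcal B_1\leq3$, $\dim\mathcal B_2\leq2$ and
$\mathcal B_k=\emptyset$ for $k\geq3$. So $\mathcal W$ is irreducible, and
$\mathcal W^\circ\neq\emptyset$ by Theorem \ref{thm.A}.

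Let $\delta=3$. Proposition \ref{prop.three} gives
$\dim\mathcal B_k\leq4-k$ for all $k\geq1$, with one exception: $\mathcal B_2$
contains a dense open subset of the $3$-dimensional locus where $L$ is
symmetric. Over this subset $\mathcal W$ is a $\PP^3$-bundle, so we obtain
further components of dimension $6$. By Proposition \ref{prop.sym}$(i)$, each
of them meets the main component at a point of $\mathcal W^\circ$. By
Proposition \ref{prop.app} in the Appendix, they give exactly two components of
$\MM^{\tD}_{(1,3)}$. These differ from the image of the main component, where
$L$ is in general not symmetric.
\end{proof}

\begin{proposition}\label{prop.modT}
The spaces $\MM^{\tT}_{(1,4)}$ and $\MM^{\tT}_{(2,2)}$ are irreducible, of
dimension $6$ and $7$. Their general members satisfy $\tau(X)\leq6$ and
$\tau(X)\leq7$, respectively.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.bundle}, the bundle $S^3M\otimes(\det M)^{-1}$ becomes an
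extension of ample line bundles after an isogeny. So it has no higher
cohomology, and $h^0=4$. In particular its sections extend along any
deformation of $(A,M)$. The surface $X$ determines $A$, $M$ and the section, up
to isomorphism.

In type $(1,4)$, the bundle $M$ is simple. Since $c$ is ample, $M$ is
determined by $(A,c)$ up to translation. It exists for every $(A,c)$, and in
families once a level structure is chosen. Indeed, take an isogeny $p$ of
degree $2$ with $p^*c\equiv2L'$, and put $M=p_*L'$. We obtain an irreducible
family of dimension $3+3=6$.

In type $(2,2)$, the bundle $M$ is an extension of two numerically equivalent
principal polarizations $\Theta_1$, $\Theta_2$. It splits if
$\Theta_1\not\cong\Theta_2$. If it does not split, it is a twist of the
Fourier--Mukai transform of a non-reduced subscheme of length $2$ of $\wA$. So
in all cases $M$ deforms to $\Theta_1\oplus\Theta_2$ with
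$\Theta_1\not\cong\Theta_2$, and the family is irreducible. There are $3$
parameters for $(A,\Theta_1)$ and $2$ for $\Theta_2$. The sections modulo
$\operatorname{Aut}M=(\CC^*)^2$ give $2$ more, so the dimension is $7$.

Put $\PP=\PP(M)$. The sheaf $T_{\PP/A}(-X)=\oo_\PP(-\xi)$ is acyclic, and
$H^i(\oo_\PP(-X))=0$ for $i\leq2$. Hence $H^i(T_\PP|_X)=H^i(T_\PP)$ for
$i=0,1$, and we have an exact sequence
\[
0\to H^0(T_\PP)\to H^0(\oo_X(X))\to\Ext^1(\Omega_X,\oo_X)\to H^1(T_\PP)\to
H^1(\oo_X(X)).
\]
Here $h^0(\oo_X(X))=3+2=5$. The class $c=2X+3K_\PP$ extends along the kernel of
the last map, so the image of this kernel in $H^1(T_A)$ has dimension at most
$3$.

Let $k$ be the dimension of the kernel of $H^1(T_\PP)\to H^1(T_A)$. The
relative tangent sequence gives
\[
k-h^0(T_\PP)=h^1(\ad M)-h^0(\ad M)-2=h^0(\ad M)-2,
\]
because $\chi(\ad M)=0$ and $h^2(\ad M)=h^0(\ad M)$. Therefore
$\tau(X)\leq6+h^0(\ad M)$. Finally $h^0(\ad M)$ is $0$ in type $(1,4)$, and it
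is $1$ for the general bundle of type $(2,2)$.
\end{proof}

Putting these results together, we obtain our second main result.

\begin{theorem}\label{thm.B}
For $\chi\geq2$, the connected components of $\MM_\chi$ are the sets
$\MM^{\tD}_\Delta$ and $\MM^{\tT}_\Delta$. Their irreducible components are
those of Propositions \ref{prop.modD} and \ref{prop.modT}, and they are
generically smooth. The Kuranishi space of the canonical model is smooth for
every surface of type $\tD_\Delta$ with $\Delta\neq(1,3),(2,2)$, and for every
surface with $p_g=q=2$ classified in \cite{PP}.
\end{theorem}
\begin{proof}
By Theorem \ref{thm.A} these sets cover $\MM_\chi$, and we have shown that each
is connected. They are distinguished by the degree of $\alpha$ and by the type
of the polarization $\frac12\alpha_*K_S$. Both are locally constant in
families, so the sets are open and closed. The smoothness statements follow by
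comparing the dimensions with the bounds on $\tau(X)$ in Propositions
\ref{prop.tangent} and \ref{prop.modT}.
\end{proof}

\section*{Appendix. Symmetric line bundles of type $(1,3)$}

\begin{proposition}\label{prop.app}
The pairs $(A,L)$, with $L$ symmetric and ample of type $(1,3)$, form exactly
two irreducible families. They have degree $10$ and $6$ over the moduli space
of $(1,3)$-polarized abelian surfaces.
\end{proposition}
\begin{proof}
Write $A=\CC^2/\Lambda$, and let $\langle\,,\rangle$ be the alternating form of
$L$. It is non-degenerate modulo $2$. By the Appell--Humbert theorem, the
symmetric bundles in the class of $L$ correspond to the semicharacters with
values in $\{\pm1\}$. These are the $16$ quadratic forms on $\Lambda/2\Lambda$
with polar form $\langle\,,\rangle$.

The irreducible families correspond to the orbits of the group
$\operatorname{Sp}(\Lambda)$ on these forms. This group contains the
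transvections $x\mapsto x+\langle x,v\rangle v$, whose reductions generate
$\operatorname{Sp}_4(\mathbb F_2)$. So there are two orbits, distinguished by
the Arf invariant. They have $10$ and $6$ elements.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[AC]{AC} M. Alessandro, F. Catanese, \emph{On the components of the
Main Stream of the moduli space of surfaces of general type with $p_g=q=2$},
arXiv:2212.14872.

\bibitem[Ba]{Ba} M. A. Barja, \emph{Generalized Clifford--Severi inequality
and the volume of irregular varieties}, Duke Math. J. 164 (2015).

\bibitem[BPS1]{BPS1} M. A. Barja, R. Pardini, L. Stoppino, \emph{Surfaces on
the Severi line}, J. Math. Pures Appl. 105 (2016).

\bibitem[BPS2]{BPS2} M. A. Barja, R. Pardini, L. Stoppino, \emph{Linear
systems on irregular varieties}, J. Inst. Math. Jussieu 19 (2020).

\bibitem[BPS3]{BPS3} M. A. Barja, R. Pardini, L. Stoppino,
\emph{Higher-dimensional Clifford--Severi equalities}, Commun. Contemp. Math.
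22 (2020).

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties},
2nd ed., Springer, 2004.

\bibitem[CH]{CH} J. A. Chen, C. Hacon, \emph{A surface of general type with
$p_g=q=2$ and $K_X^2=5$}, Pacific J. Math. 223 (2006).

\bibitem[Co]{Co} F. Conti, \emph{Surfaces close to the Severi lines}, Math.
Nachr. 295 (2022).

\bibitem[DJZ]{DJZ} J. Du, Z. Jiang, G. Zhang, \emph{Cohomological rank
functions and surfaces of general type with $p_g=q=2$}, arXiv:2309.05097.

\bibitem[DLL]{DLL} J. Du, S. Ling, X. L\"u, \emph{The Noether inequality for
surfaces with maximal Albanese dimension}, arXiv:2612.46764.

\bibitem[Ha]{Ha} C. Hacon, \emph{A derived category approach to generic
vanishing}, J. Reine Angew. Math. 575 (2004).

\bibitem[HP]{HP} C. Hacon, R. Pardini, \emph{Surfaces with $p_g=q=3$}, Trans.
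Amer. Math. Soc. 354 (2002).

\bibitem[JP]{JP} Z. Jiang, G. Pareschi, \emph{Cohomological rank functions on
abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[LZ]{LZ} X. Lu, K. Zuo, \emph{On Severi type inequalities for
irregular surfaces}, Int. Math. Res. Not. (2019).

\bibitem[Mi]{Mi} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer.
J. Math. 107 (1985).

\bibitem[Mu]{Mu} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian
variety}, J. Math. Kyoto Univ. 18 (1978).

\bibitem[Pa]{Pa} R. Pardini, \emph{The Severi inequality $K^2\geq4\chi$ for
surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005).

\bibitem[PaPo]{PaPo} G. Pareschi, M. Popa, \emph{Regularity on abelian
varieties III: relationship with generic vanishing and applications}, Clay
Math. Proc. 14 (2011).

\bibitem[PP1]{PP} M. Penegini, F. Polizzi, \emph{Surfaces with $p_g=q=2$,
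$K^2=6$ and Albanese map of degree $2$}, Canad. J. Math. 65 (2013),
arXiv:1105.4983.

\bibitem[PP2]{PP5} M. Penegini, F. Polizzi, \emph{On surfaces with $p_g=q=2$,
$K^2=5$ and Albanese map of degree $3$}, Osaka J. Math. 50 (2013).

\bibitem[Pi]{Pi} G. P. Pirola, \emph{Surfaces with $p_g=q=3$}, Manuscripta
Math. 108 (2002).

\bibitem[Re]{Re} I. Reider, \emph{Vector bundles of rank $2$ and linear
systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[Se]{Se} F. Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura
Appl. 171 (1996).

\end{thebibliography}

\end{document}
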